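\documentclass[prd,10pt,twocolumn,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\sinc}{\mathrm{sinc}}
\newcommand{\gag}{g_{a\gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\meV}{\mathrm{meV}}

\begin{document}

\title{A Null Balance for the Solar Axion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A helioscope that discovers solar axions should also measure their mass. Existing projections for IAXO lose sensitivity below 2--3 meV, where the mass only slightly distorts a bright x-ray signal. We show that the measurement is better made as a null experiment. If the two halves of the magnet have opposite polarity, a massless axion gives no signal and a massive one can be weighed by counting photons. A trace of buffer gas lifts the count above the background. With the field, length, aperture and exposure of IAXO, and a coupling at the CAST limit, a nonzero mass can be established at $3\sigma$ down to 0.63 meV without background, and down to 0.92 meV with the expected background and a 2\% calibration error. The limiting coupling scales as $m_a^{-1}$, against $m_a^{-1.74}$ for the vacuum spectral method. We prove that no single-pass helioscope with the same resources can go below 0.61 meV, whatever its field profile, gas filling or analysis. Moving the halves 40 m apart lowers these masses by a factor of $\sqrt5$, before acceptance losses.
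\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The QCD axion~\cite{PQ,WW} and axion-like particles (we call both axions) can turn into photons in a magnetic field. A \emph{helioscope} uses this process to look for axions from the Sun~\cite{Sikivie}. The best helioscope limit on the photon coupling is $\gag<5.8\times10^{-11}$~GeV$^{-1}$, set by CAST for $m_a\lesssim0.02$~eV~\cite{CAST}. The International Axion Observatory (IAXO) is designed to go more than an order of magnitude further~\cite{IAXO,IAXOphys}. After a discovery the mass would be needed, both to identify the particle and to tell dark matter searches where to tune.

Dafni \emph{et al.}~\cite{Dafni} showed that the onset of decoherence in an evacuated magnet leaves a measurable imprint on the x-ray spectrum. They found $3\sigma$ sensitivity to a nonzero mass between 3 and 100~meV. At the low end the required coupling rises as $m_a^{-1.74}$ for the Primakoff flux, so halving the mass costs over a hundred times the exposure. Jaeckel and Thormaehlen~\cite{JT} combined a vacuum run with a run in slightly detuned buffer gas. For their benchmark couplings they estimated that this resolves masses of about 2--5~meV. Recent work on post-discovery strategies~\cite{meV} and on multiple axions~\cite{Counting} also relies on the spectrum, the gas or the length of a uniform magnet. We know of no helioscope projection for the mass of a single axion below 1~meV, and of no general limit on what is possible.

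Here we supply both. We derive a bound on the mass sensitivity of any single-pass helioscope, and show that a magnet split into two halves of opposite polarity comes within 3\% of it in the absence of background. Table~\ref{tab:main} displays the main result. Since Refs.~\cite{Dafni,JT} use different couplings and exposures, we also bound the best performance of their methods in our configuration, and compare with that.

The ingredients are familiar. Alternating fields and gaps have been proposed in order to \emph{raise} the conversion rate at large masses~\cite{Sikivie,vanBibber87,Arias,Hoof}, as have helical fields~\cite{Seong} and the buffer gas itself~\cite{vanBibber89}. Two separated conversion regions form an interferometer of Ramsey's type~\cite{Ramsey}, and working just off a dark fringe is the ``DC readout'' of gravitational-wave detectors~\cite{Hild}. What is new is the use of the cancellation to weigh the solar axion, the use of gas as an offset that works at all energies at once, and the proof of optimality.

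In Sec.~\ref{sec:helio} we calculate the signal of a split magnet, and in Sec.~\ref{sec:stats} we set out the statistical tools. Section~\ref{sec:results} contains the bound, the discovery limits, the precision on the mass and the extension to longer baselines. We conclude in Sec.~\ref{sec:conc}. All results are analytic.

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llr}
\hline\hline
Method & Background & $m_a$ [meV]\\
\hline
Uniform magnet, vacuum~\cite{Dafni} & none & $\geq2.1$\\
Uniform magnet, gas~\cite{JT} & none & $\geq1.0$\\
\hline
Split magnet & none & $0.63$\\
Split magnet & IAXO & $0.92$\\
Any 20 m helioscope & any & $\geq0.61$\\
\hline
Split magnet, 40 m gap & none & $0.28$\\
Split magnet, 40 m gap & IAXO & $0.41$\\
\hline\hline
\end{tabular}
\caption{Smallest mass distinguishable from zero at a median significance of $3\sigma$, for the Primakoff flux with $\gag=5.8\times10^{-11}$~GeV$^{-1}$. All rows use the same field strength, magnetised length, aperture and exposure, and treat the axions as a parallel beam. The first two rows are the best cases derived in Sec.~\ref{sec:compare}, and are more optimistic than the published figures. The IAXO rows include a 2\% calibration error.}
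\label{tab:main}
\end{table}

\section{The axion mass in a split helioscope}
\label{sec:helio}

\subsection{Solar axions}

We adopt the fluxes and the configuration of Ref.~\cite{Dafni}. With energies in keV and $g_{10}=\gag/(10^{-10}\,\mathrm{GeV}^{-1})$, the Primakoff flux is
\begin{equation}
\frac{\dd\Phi}{\dd E}=\frac{6.02\times10^{10}}{\mathrm{cm^{2}\,s\,keV}}\;g_{10}^2\,E^{\beta}e^{-E/1.205},
\end{equation}
where $\beta=2.481$. The magnet has $B=2.5$~T, $L=20$~m and aperture $S=2.26$~m$^2$. The combined efficiency of telescope and detector is $\varepsilon=0.56$, which we apply between 0.2 and 10~keV. The lower edge is the highest threshold considered in Ref.~\cite{Dafni}. Three years of tracking for half of each day give $t=1.5$~yr on the Sun.

A massless axion in a uniform, evacuated magnet would yield the spectrum
\begin{equation}
n(E)=St\varepsilon\left(\frac{\gag BL}{2}\right)^{2}\frac{\dd\Phi}{\dd E}
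=C\,E^\beta e^{-E/1.205},
\label{eq:n}
\end{equation}
with $C=2.21\times10^5\,g_{10}^4$. We will need three of its moments, $N_k=\int\dd E\,n(E)E^{-k}$. They are incomplete gamma functions, with values
\begin{equation}
(N_0,\,N_2,\,N_4)=(13.5,\;2.45,\;4.41)\times10^5\,g_{10}^4 .
\label{eq:moments}
\end{equation}

The design background of IAXO is $10^{-8}$~keV$^{-1}$cm$^{-2}$s$^{-1}$ over focal spots totalling 1.2~cm$^2$~\cite{IAXOphys,Seong}. This amounts to 0.568 events per keV, or $b=5.6$ in our window. It is negligible for a uniform magnet, but it matters for a null experiment.

\subsection{Helioscopes}

Consider an axion moving along $z$ through a transverse field $\bm B(z)$. To first order in $\gag$, the outgoing photon has the polarisation amplitude~\cite{RS}
\begin{equation}
\bm\psi(E;m_a)=\frac{\gag}{2}\int\dd z\;U(z,E)\,\bm B(z)\,e^{-im_a^2z/2E},
\label{eq:psi}
\end{equation}
up to an overall phase. The $2\times2$ matrix $U$ carries the photon from $z$ to the exit. It describes any gas, foil or polariser on the way. It does not depend on $m_a$, and $\|U\|\leq1$ because these elements do not amplify.

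The events are sorted into bins $i$, which may label energy, position, polarisation or run. The counts are independent Poisson variables with means
\begin{equation}
\lambda_i(m_a)=b_i+St\int\dd E\,\frac{\dd\Phi}{\dd E}\,
\big\langle\bm\psi^\dagger\Pi_i\bm\psi\big\rangle .
\label{eq:lambda}
\end{equation}
Here $b_i$ is the background and the brackets average over rays and over time. The response matrices obey $\Pi_i\geq0$ and $\sum_i\Pi_i\leq\varepsilon$. By a \emph{single-pass helioscope} we mean any experiment described by Eqs.~\eqref{eq:psi} and~\eqref{eq:lambda}. This covers CAST and IAXO in both their vacuum and gas phases. It does not cover resonant x-ray cavities.

The property of the magnet that controls the mass sensitivity will turn out to be its \emph{lever arm},
\begin{equation}
D=\frac{2}{BL}\,\min_{z_0}\int\dd z\,|z-z_0|\,|\bm B(z)| .
\label{eq:D}
\end{equation}
Suppose that $|\bm B|\leq B$ and $\int|\bm B|\dd z\leq BL$, and that the field fits in an overall length $L_{\rm tot}\geq L$. With $z_0$ at the midpoint, the integral is largest when the field fills a length $L/2$ at each end. Hence
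\begin{equation}
D\leq L_{\rm tot}-L/2 .
\label{eq:Dmax}
\end{equation}
Equality holds for two such halves, and $D$ is then the distance between their centres. Without a gap, $D=10$~m.

\subsection{The axion mass signal}

Now give the two halves opposite polarity. Fill the whole line with a uniform, transparent gas in which the photon has an effective mass $m_\gamma$, so that $U\propto e^{im_\gamma^2z/2E}$. Equation~\eqref{eq:psi} gives $|\bm\psi|=(\gag BL/2)|a|$, where
\begin{equation}
a=\sin\phi\;\sinc\frac{\phi L}{2D},\qquad
\phi=\frac{(m_a^2-m_\gamma^2)D}{4E},
\label{eq:a}
\end{equation}
and $\sinc\,x=\sin x/x$. This is the two-magnet case of the form factor in Ref.~\cite{Arias}. It vanishes at every energy when $m_\gamma=m_a$. The apparatus is thus a balance, with the gas as its counterweight.

For small $\phi$ we have $a\simeq\phi$. The total signal $s=\int\dd E\,n\,a^2$ is then close to
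\begin{equation}
X=K\,(m_a^2-m_\gamma^2)^2,
\end{equation}
where
\begin{equation}
K=\frac{N_2D^2}{16}=39.4\;g_{10}^4\left(\frac{D}{10\,\mathrm m}\right)^{2}\meV^{-4}.
\label{eq:K}
\end{equation}
For the numerical value we used $(1\,\meV)^2\times10\,\mathrm m/4=0.01267$~keV.

We can control the error of this approximation. Write $a=\overline{\sin u\phi}$, where the bar is an average over $u$ distributed uniformly between $1-L/2D$ and $1+L/2D$. Then $u\geq0$, $\overline{u}=1$ and $\overline{u^3}=1+(L/2D)^2\leq2$. It follows that $a/\phi$ and $\dd a/\dd\phi$ both have modulus at most one, and that
\begin{equation}
\frac a\phi\geq1-\frac{\phi^2}{3},\qquad \frac{\dd a}{\dd\phi}\geq1-\phi^2 .
\end{equation}
Their product is $\dd(a^2)/\dd(\phi^2)$. Since $xy\geq x+y-1$ for $x,y\leq1$, it lies between $1-4\phi^2/3$ and 1. We substitute $\phi^2=X/(N_2E^2)$ and integrate over the spectrum, which gives
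\begin{equation}
1-\frac{X}{N_*}\leq\frac{\dd s}{\dd X}\leq1,\qquad
X-\frac{X^2}{2N_*}\leq s\leq X,
\label{eq:slope}
\end{equation}
for all $X$, with
\begin{equation}
N_*=\frac{3N_2^2}{4N_4}=1.02\times10^5\,g_{10}^4 .
\end{equation}
We will work at $X\ll N_*$, where these inequalities are tight. Only the total count is used, so no spectral feature has to be resolved.

\subsection{Imperfections of the null}
\label{sec:imperfect}

The two halves need not match perfectly. Separate the field into its even and odd parts about the midpoint, and let $q=(m_a^2-m_\gamma^2)/2E$. Then
\begin{equation}
|\bm\psi|^2\propto\Big|\!\int\!\dd z\,\bm B_{\rm even}\cos qz\Big|^2
+\Big|\!\int\!\dd z\,\bm B_{\rm odd}\sin qz\Big|^2,
\label{eq:evenodd}
\end{equation}
with no cross term. A residual field integral $\kappa BL$ therefore adds only $\kappa^2N_0$ events. This is 0.15 events for $\kappa=10^{-3}$ at the CAST limit. The reversal need not be abrupt either, since removing the central 2~m of field lowers $D$ by just 1\%.

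We will use a gas with $m_\gamma\simeq2.6$~meV, equivalent to 0.1~mbar of helium at room temperature. The fit in Ref.~\cite{JT} gives an optical depth of $10^{-3}E^{-3.1}$ over the mean photon path of 10~m. Averaged over the signal spectrum $n/E^2$, this is at most $10^{-3}(0.2)^{-1.1}N_4/N_2\simeq1\%$. We neglect it, along with atomic binding corrections to $m_\gamma$. Both are calculable and would be included in a real analysis.

Like Refs.~\cite{Dafni,JT} we treat the axions as a parallel beam, but a null experiment is more exposed to this approximation. An inclined ray that enters through the side of the bore misses part of the first magnet, and does not cancel. Such rays are excluded up to an inclination $\theta$ if the bore radius exceeds that of the optics by $\theta L_{\rm tot}$. Take $\theta=1.2$~mrad, a quarter of the solar radius, and obtain the margin by stopping down a bore of radius 30~cm. This keeps 85\% of the area for $L_{\rm tot}=20$~m and 58\% for 60~m. Our masses would rise by about 4\% and 15\% respectively.

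Rays from further out, and transverse field gradients, leave a remainder that adds to $b$. Its size depends on the magnet design, and we have not computed it. It can be told apart from a mass because Eq.~\eqref{eq:evenodd} is even in $q$ along every ray. For a massless axion the rate is therefore stationary at zero gas density. For a light massive axion it falls linearly as gas is admitted.

\section{Statistical methodology}
\label{sec:stats}

We say that a mass is discoverable if some test rejects $m_a=0$ with probability at least $1/2$, whilst rejecting a truly massless axion with probability at most $\alpha=1.35\times10^{-3}$. This is the median $3\sigma$ criterion of Ref.~\cite{Dafni}. At high statistics it becomes $q_0\geq9$, where
\begin{equation}
q_0=2\sum_i\left[\lambda_i(m_a)\ln\frac{\lambda_i(m_a)}{\lambda_i(0)}-\lambda_i(m_a)+\lambda_i(0)\right]
\label{eq:q0}
\end{equation}
is the likelihood ratio statistic for Asimov data~\cite{Cowan}. Profiling over the coupling in $\lambda_i(0)$ can only lower $q_0$.

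A null experiment may see very few events, so we also need a tool that holds for any sample size. We use the standard two-point argument~\cite{Tsybakov}, based on the distance
\begin{equation}
H^2(m_a,m_a')=\sum_i\Big(\sqrt{\lambda_i(m_a)}-\sqrt{\lambda_i(m_a')}\Big)^2 .
\end{equation}
Let $P_0$ and $P_1$ be the distributions of the data for masses $0$ and $m_a$, at the same coupling. Summing the Poisson series in each bin gives
\begin{equation}
\sum_{\rm data}\sqrt{P_0P_1}=e^{-H^2(m_a,0)/2}.
\label{eq:affinity}
\end{equation}
Suppose a test rejects with probability $\sin^2\vartheta_0$ under $P_0$ and $\sin^2\vartheta_1$ under $P_1$. Apply the Cauchy--Schwarz inequality separately to the rejection region and to its complement. This bounds the sum by $\cos(\vartheta_1-\vartheta_0)$. Discovery requires $\sin^2\vartheta_0\leq\alpha$ and $\vartheta_1\geq\pi/4$, and hence
\begin{equation}
H^2(m_a,0)\geq-2\ln\frac{\sqrt\alpha+\sqrt{1-\alpha}}{\sqrt2}=0.622 .
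\label{eq:Hmin}
\end{equation}
A test that allows for an unknown coupling must in particular be valid at the true one, so it obeys the same condition.

The same distance governs the high-statistics regime. When the fractional change in each bin is small, expanding Eq.~\eqref{eq:q0} gives $q_0=4H^2$. The Fisher information on $m_a^2$ is
\begin{equation}
I=4\sum_i\left(\frac{\partial\sqrt{\lambda_i}}{\partial m_a^2}\right)^{2}
=\lim_{m_a'\to m_a}\frac{4H^2(m_a,m_a')}{(m_a^2-m_a'^2)^2}.
\label{eq:fisher}
\end{equation}
Merging bins, smearing energies or discarding events cannot increase $q_0$, $H^2$ or $I$.

\section{Results}
\label{sec:results}

\subsection{Mass discovery}

We first bound $H$ for an arbitrary single-pass helioscope. Multiplying $\bm\psi$ by $e^{im_a^2z_0/2E}$ leaves every $\lambda_i$ unchanged. On each ray we may therefore measure $z$ from the point $z_0$ that attains the minimum in Eq.~\eqref{eq:D}. Let $\Delta\bm\psi$ be the difference between the resulting amplitudes for two masses. Using $\|U\|\leq1$ and $|e^{ix}-e^{iy}|\leq|x-y|$, we have
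\begin{align}
|\Delta\bm\psi|&\leq\frac{\gag}{2}\,\frac{|m_a^2-m_a'^2|}{2E}\int\dd z\,|z-z_0|\,|\bm B|\nonumber\\
&=\frac{\gag BL}{2}\,\frac{|m_a^2-m_a'^2|\,D}{4E}.
\label{eq:dpsi}
\end{align}
Because $\Pi_i\geq0$, the signal term in Eq.~\eqref{eq:lambda} is the square of a seminorm, $\lambda_i=b_i+\|\bm\psi\|_i^2$. The triangle inequality then gives
\begin{equation}
\Big|\sqrt{\lambda_i(m_a)}-\sqrt{\lambda_i(m_a')}\Big|\leq\|\Delta\bm\psi\|_i .
\end{equation}
We square this, sum over bins using $\sum_i\Pi_i\leq\varepsilon$, and insert Eq.~\eqref{eq:dpsi}. The result is
\begin{equation}
H^2(m_a,m_a')\leq K\,(m_a^2-m_a'^2)^2 ,
\label{eq:bound}
\end{equation}
with the same constant $K$ as in Eq.~\eqref{eq:K}.\footnote{The argument parallels bounds on parameter estimation with arbitrary control in quantum metrology, e.g.\ Ref.~\cite{Pang}.} If $D$ varies between rays or runs, $D^2$ stands for its mean.

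By Eq.~\eqref{eq:Hmin}, discovery requires $Km_a^4\geq0.622$. For any field of at most 2.5~T within 20~m, Eq.~\eqref{eq:Dmax} gives $D\leq10$~m, so that
\begin{equation}
g_{10}\,m_a\geq0.354~\meV .
\label{eq:floor}
\end{equation}
Choosing the settings adaptively does not help. Divide the fixed exposure into short runs. Whatever the earlier data, a run that takes a fraction $f$ of the exposure contributes a factor of at least $e^{-fKm_a^4/2}$ to the sum in Eq.~\eqref{eq:affinity}. Summing over the runs from last to first gives the same bound. Removing the energy window altogether would raise $N_2$ by 5\%, and lower Eq.~\eqref{eq:floor} by about 1\%.

The split magnet almost attains this limit. Run it in vacuum and suppose, as in Ref.~\cite{Dafni}, that there is no background. A massless axion then gives no events, whatever its coupling or spectrum, so one event rejects it. An event occurs with probability at least $1/2$ once $s\geq\ln2$. By Eq.~\eqref{eq:slope}, the discovery limit is
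\begin{equation}
g_{10}^{\rm disc}=0.364\;\frac{\meV}{m_a},
\label{eq:ideal}
\end{equation}
to within 1\% for $g_{10}\geq0.1$. This exceeds the bound by the factor $(\ln2/0.622)^{1/4}=1.03$. At the CAST limit, $g_{10}=0.58$, we have $K=4.45~\meV^{-4}$. The reach is then 0.63~meV, and the bound is 0.61~meV.

With background, one event is no longer enough. The simplest remedy is to count only between 0.2 and 3~keV. In this range $K=32\,g_{10}^4~\meV^{-4}$ and the background, which we take as known, is 1.59 events. Seven or more events then have probability $1.29\times10^{-3}<\alpha$ for a massless axion. They have probability $1/2$ at a mean of 6.67, which requires $s=5.08$. For $g_{10}\geq0.2$ this gives
\begin{equation}
g_{10}^{\rm disc}=0.63\;\frac{\meV}{m_a}.
\label{eq:count}
\end{equation}

At large couplings we can do better by admitting gas with $m_\gamma>m_a$. A massless axion now yields about $\nu=Km_\gamma^4$ events, which can be made much larger than $b$. The amplitudes due to the gas and to the mass both scale as $1/E$, so they interfere destructively across the whole spectrum. Writing $X_a=Km_a^4$, Eq.~\eqref{eq:slope} shows that the mass removes
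\begin{align}
\Delta s&=s(\nu)-s\big([\sqrt\nu-\sqrt{X_a}]^2\big)\nonumber\\
&\geq\left(1-\frac{\nu}{N_*}\right)\left(2\sqrt{\nu X_a}-X_a\right)
\label{eq:deficit}
\end{align}
events. The deficit grows with $\nu$ as fast as the Poisson noise does, so the offset swamps the background without diluting the significance.

To predict the massless count we must measure the coupling. We spend a fraction $w$ of the exposure in vacuum with the halves aligned, which fixes $g_{10}^4$ with relative variance $1/(wN_0)$. The mass changes this reference count by a negligible fraction, of order $X_a/N_0$. The background is measured during the equal time spent off the Sun. We also allow a fractional systematic error $\delta$ on the predicted signal, to cover the gas density, field and spectral shape. Rescaled to the full exposure, the measured deficit for $m_a=0$ has a variance of at most
\begin{equation}
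V=\frac{\nu+b}{1-w}+b+\nu^2\left(\frac1{wN_0}+\delta^2\right).
\label{eq:V}
\end{equation}
The counts that dominate $V$ will exceed a hundred, so we use the Gaussian condition $\Delta s\geq3\sqrt V$. It is met when
\begin{equation}
\sqrt{X_a}=\sqrt\nu-\sqrt{\nu-\frac{3\sqrt V}{1-\nu/N_*}} .
\label{eq:Xdisc}
\end{equation}
Take $\delta=0$, $w\ll1$ and $1+b\ll\nu\ll\min(wN_0,N_*)$. Then $V\to\nu$ and $X_a\to9/4$. This is the smallest value allowed at high statistics, where $q_0=4H^2\leq4X_a$. The split magnet is therefore optimal in this limit as well.

At the CAST limit $N_0=1.53\times10^5$ and $N_*=1.16\times10^4$. We take $b=5.6$, $\delta=0.02$, $w=0.04$ and $\nu=200$, which corresponds to $m_\gamma=2.6$~meV. Then $V=242$ and $X_a=3.22$, and the reach is
\begin{equation}
m_a=0.92~\meV .
\label{eq:real}
\end{equation}
The dependence on the background is weak. For a hundred times the design value, the choice $\nu=1200$, $w=0.1$ gives $X_a=8.1$ and $m_a=1.2$~meV.

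\subsection{Comparison with a uniform magnet}
\label{sec:compare}

We now bound the two earlier methods at the same exposure. We grant both a known coupling and spectrum, perfect energy resolution, no threshold and no background.

In vacuum the spectrum is $np$, where $p=\sinc^2(E_\chi/E)$ and $E_\chi=m_a^2L/4$. In Eq.~\eqref{eq:q0} we use
\begin{equation}
p\ln p-p+1\leq(1-p)^2\leq\min\left(1,\frac{E_\chi^4}{9E^4}\right)
\label{eq:pbound}
\end{equation}
and $n\leq CE^\beta$. Integrating on either side of $E=E_\chi/\sqrt3$, we find
\begin{align}
q_0&\leq\frac{8C}{(\beta+1)(3-\beta)}\left(\frac{E_\chi}{\sqrt3}\right)^{\beta+1}\nonumber\\
&=0.40\;g_{10}^4\left(\frac{m_a}{\meV}\right)^{6.96}.
\end{align}
Thus $g_{10}^{\rm disc}\geq2.17\,(m_a/\meV)^{-1.74}$, with the exponent found in Ref.~\cite{Dafni}. At the CAST limit this means $m_a\geq2.1$~meV, consistent with the 3~meV quoted there. At 1~meV the vacuum method needs over a thousand times the exposure of Eq.~\eqref{eq:ideal}, and over a hundred times that of Eq.~\eqref{eq:count}.

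With a uniform transparent gas the spectrum is $n\,j_0^2(y)$, where $y=|m_\gamma^2-m_a^2|L/4E$ and the $j_l$ are spherical Bessel functions. Since $j_0'=-j_1$, Eq.~\eqref{eq:fisher} gives
\begin{equation}
I=\frac{L^2}{16}\int\frac{\dd E}{E}\,\frac{n(E)}{E}\;4j_1^2(y)
\leq\frac{L^2}{16}\max_E\frac{n(E)}{E}.
\label{eq:gas}
\end{equation}
The last step uses $|\dd E/E|=|\dd y/y|$ and $\int_0^\infty4j_1^2\,\dd y/y=1$. This integral follows from $(j_0^2+j_1^2)'=-4j_1^2/y$. The maximum lies at $E=1.78$~keV and equals $1.185\times10^5g_{10}^4$, so
\begin{equation}
I\leq76.1\;g_{10}^4~\meV^{-4}.
\label{eq:gasnum}
\end{equation}
This is less than half of the value $4K$ approached by the split magnet. The reason is that a detuned gas places only a limited band of energies on the slope of the fringe.

Equation~\eqref{eq:gasnum} holds at every pressure and every mass, and so for any schedule of pressures. Integrating $\sqrt I/2$ over $m_a^2$ gives $4H^2\leq76.1\,(g_{10}m_a/\meV)^4$. The method works at high statistics, where $q_0=4H^2$, and so it requires
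\begin{equation}
g_{10}\,m_a\geq0.586~\meV .
\label{eq:gaslimit}
\end{equation}
At the CAST limit this is 1.0~meV. Without background, the split magnet needs at least 6.7 times less exposure. Even the exact condition~\eqref{eq:Hmin}, which assumes nothing about the statistics, confines the gas method to $g_{10}m_a\geq0.42$~meV, above Eq.~\eqref{eq:ideal}.

Equation~\eqref{eq:real} also improves on Eq.~\eqref{eq:gaslimit}, although it includes background, an unknown coupling and a calibration error. Moreover, a given fractional error in the gas density shifts the inferred $m_a^2$ about ten times less than at the $m_\gamma\sim8$~meV of Ref.~\cite{JT}. At weaker couplings the background costs more, and Eq.~\eqref{eq:count} is only comparable to the idealised Eq.~\eqref{eq:gaslimit}. There the gain over the gas method comes from the gap discussed in Sec.~\ref{sec:scale}.

The same reasoning applies to the axion-electron flux. Let $G=g_{ae}\gag/(10^{-23}\,\mathrm{GeV}^{-1})$. The bremsstrahlung component given in Ref.~\cite{Dafni} corresponds to
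\begin{equation}
n(E)=9.66\times10^3\,G^2\,\frac{E\,e^{-0.77E}}{1+0.667E^{1.278}} .
\end{equation}
Since $E^{1.278}\leq0.722E+0.278E^2$, the denominator is at most $e^{0.61E}$. Our window gives $\int\dd E\,e^{-1.38E}/E=0.968$, and hence $K\geq1.50\,G^2~\meV^{-4}$. We also have $N_4\leq1.21\times10^5G^2$, so $N_*\geq540\,G^2$. At $G=1$ the split magnet reaches 0.83~meV without background, and 1.4~meV with the seven-event test. The other components of the flux can only add to the count. For the vacuum method with the same component and window, Eq.~\eqref{eq:pbound} gives $q_0\leq2E_\chi^4N_4/9$, so it needs $m_a\geq2.3$~meV.

\subsection{Mass estimation}

Equations~\eqref{eq:fisher} and~\eqref{eq:bound} imply $I\leq4K$ at every mass. By the Cram\'er--Rao inequality, an unbiased estimate from any single-pass helioscope obeys
\begin{equation}
\sigma(m_a^2)\geq\frac1{2\sqrt K},\qquad
\frac{\sigma(m_a)}{m_a}\geq\frac{1}{4\sqrt{X_a}} .
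\label{eq:CR}
\end{equation}
For $1+b\ll X_a\ll N_*$ the split magnet approaches this without any gas, because it counts $X_a\propto m_a^4$ events. Propagating all of the errors in Eq.~\eqref{eq:V}, with $\nu$ replaced by $X_a$, gives
\begin{equation}
\frac{\sigma(m_a)}{m_a}\simeq\frac{\sqrt V}{4X_a(1-X_a/N_*)} .
\end{equation}

As an example take $m_a=3$~meV, the lower end of the range in Ref.~\cite{Dafni}, with a coupling at the CAST limit. With $b$, $w$ and $\delta$ as before, $X_a=361$ and $V=461$. The mass is measured to 1.5\%, whilst the bound is 1.3\%. For a uniform evacuated magnet with the same window, inserting $|j_1(y)|\leq y/3$ in Eq.~\eqref{eq:gas} gives $I/4K\leq4E_\chi^2N_4/9N_2=0.042$. Its error is therefore at least 6\%, even if the coupling is known.

\subsection{Scaling to other helioscopes}
\label{sec:scale}

The apparatus enters the reach through $K$. At fixed coupling and fixed required count,
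\begin{equation}
m_a^{\rm disc}\propto(BLD)^{-1/2}\,(St\varepsilon)^{-1/4}.
\end{equation}
The threshold matters little. Raising it to 1~keV keeps 67\% of $N_2$ for the Primakoff flux, and raises the reach by about 10\%. As a smaller example, take two magnets of the BabyIAXO type placed end to end with opposite polarity. For $B=2$~T, $L=20$~m in total, $S=0.77$~m$^2$, $t=0.75$~yr and $\varepsilon=0.245$~\cite{Seong}, the background-free reach at the CAST limit is 1.3~meV.

The lever arm can also be increased without adding any field. A 40~m drift tube between the halves gives $D=50$~m and multiplies $K$ by 25. It leaves $N_0$, $N_*$ and $b$ unchanged, so each discovery mass of the split magnet falls by $\sqrt5$. This gives the last two rows of Table~\ref{tab:main}, and turns the coefficient in Eq.~\eqref{eq:count} into 0.28. By Eq.~\eqref{eq:Dmax}, the background-free reach is again within 3\% of the best possible for this overall length.

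The gain cannot continue indefinitely, because the Sun is not a point source. Suppose that its axion flux per unit solid angle nowhere exceeds $\Omega_\odot^{-1}\,\dd\Phi/\dd E$, and allow any distribution of field in three dimensions. On each ray, choose $z_0$ at the centroid of $|\bm B|$. The Cauchy--Schwarz inequality gives
\begin{equation}
\left(\frac{BLD}{2}\right)^{2}\leq\frac12\iint\dd z\,\dd z'\,(z-z')^2\,|\bm B(z)||\bm B(z')| .
\end{equation}
Now integrate over the transverse position $\bm r_\perp$ and the direction of the ray. As the direction covers a hemisphere, each pair of points is counted once, with
\begin{equation}
(z-z')^2\,\dd z\,\dd z'\,\dd^2r_\perp\,\dd\Omega=\dd^3r\,\dd^3r' .
\end{equation}
The right-hand side therefore integrates to at most $\frac12(\int|\bm B|\,\dd^3r)^2$. For a total field $\int|\bm B|\,\dd^3r=BSL$, it follows that Eq.~\eqref{eq:bound} holds in any geometry with
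\begin{equation}
D\to\sqrt{2S/\Omega_\odot}\,.
\end{equation}
As a rough value, take for $\Omega_\odot$ the solid angle within a tenth of the solar radius, $7\times10^{-7}$~sr. The effective lever arm is then at most about 2.5~km. No rearrangement of IAXO's field could reach below about 0.04~meV at the CAST limit with this exposure. This figure depends only on the fourth root of $\Omega_\odot$.

\section{Conclusions}
\label{sec:conc}

A uniform magnet maximises the chance of discovering a light solar axion, but it is not the best instrument for weighing one. We have shown that the mass sensitivity of any single-pass helioscope is limited by the first absolute moment of its field [Eq.~\eqref{eq:bound}]. Two halves of opposite polarity come within 3\% of the resulting discovery limit when there is no background. With a small gas offset they also approach the high-statistics limit in the presence of background.

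For the resources of IAXO and a coupling at the CAST limit, the smallest discoverable mass falls from the 3~meV of Ref.~\cite{Dafni} to 0.6--0.9~meV. A 40~m gap would bring it to 0.3--0.4~meV (see Table~\ref{tab:main}). A 3~meV axion could be weighed to 1.5\%. Since $K\propto t$, the scaling $\gag^{\rm disc}\propto m_a^{-1}t^{-1/4}$ cannot be improved upon by any instrument in this class.

The method has costs. It needs two separately powered magnet sections, which the IAXO conceptual design~\cite{IAXO} does not provide. Our projections assume flat efficiencies and a parallel beam, and a concrete design would need a ray-tracing study of the leakage described in Sec.~\ref{sec:imperfect}. The newly accessible masses also require couplings above the QCD band, so they concern axion-like particles. If such a particle appears with no sign of a mass in its spectrum, reversing half of the field is close to the best measurement that a helioscope can make next.

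\end{document}
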